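\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\p}{\partial}
\newcommand{\z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pf}{\noindent{\bf Proof.\hspace{2mm}}}
\newcommand{\qed}{\hfill$\diamondsuit$}

\begin{document}

\begin{center}
{\bf Seifert Surfaces and Virtually Haken Dehn Filling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. We give a short proof of a theorem of Masters,
Menasco and Zhang on 3-fold covers of twist knot exteriors, by reducing it
to a $2\times 2$ determinant.

\vspace{10mm}
Call a compact orientable 3-manifold {\it Haken} if it is irreducible and
contains a two-sided incompressible surface, and {\it virtually Haken} if
one of its finite covers is Haken. The virtual Haken conjecture is now a
theorem, by geometrization and the work of Agol [A]. That theorem does not
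name the cover, and for a given family of manifolds one would still like to
see a small cover and a surface in it.

For non-fibered knots, Freedman and Freedman [FF] found closed essential
surfaces in all cyclic covers of high degree. Cooper and Long [CL] bounded
the degree and applied the surfaces to Dehn filling. Masters, Menasco and
Zhang [MMZ1] reached degree three for a family of twist knots. They compress
a lifted Heegaard surface, and prove incompressibility by tracing Heegaard
diagrams, computing Whitehead graphs, and applying the Handle Addition Lemma
and [CGLS, Theorem 2.4.3]. Their method is developed further in [MMZ2] and
[Z].

We shall prove their theorem using only cut-and-paste and linking numbers.
Our surface is the tubed Seifert surface of [FF] and [CL]. The point is
that, in a filled 3-fold cover, each side of it is a genus two handlebody
with solid tori attached along annuli, and that incompressibility can then
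be read from first homology. The gluing argument in Claim \ref{glue} is
standard (compare [My]). The disk used in Claim \ref{attach} is the product
disk of a Hopf band, as in Gabai [G]. It exhibits the complement of the
Seifert surface as a {\it simple pair} in the sense of Valdez-S\'anchez [V],
who studies such attachments of solid tori in detail. No result of these
papers is assumed below.

For $n>0$, let $K_{2n+1}$ be the twist knot whose alternating diagram
consists of a clasp and $2n+1$ half twists, so that $K_3$ is the knot $5_2$.
It is the pretzel knot $P(2n+1,1,1)$ of Figure 1, in which the two single
crossings form the clasp. Write $M_n$ for its exterior. Slopes are measured
with the usual meridian and longitude, and in a cyclic cover with the curves
lying over these. A 3-manifold bounded by a torus is {\it large} if it
contains a closed, orientable, embedded, incompressible surface that is not
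boundary parallel.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[fill=gray!25] (0,0) rectangle (7,3);
\draw[fill=white] (1,0.6) rectangle (3,2.4);
\draw[fill=white] (4,0.6) rectangle (6,2.4);
\draw[fill=white] (-0.25,1.15) rectangle (1.25,1.85);
\draw[fill=white] (2.75,1.15) rectangle (4.25,1.85);
\draw[fill=white] (5.75,1.15) rectangle (7.25,1.85);
\node at (0.5,1.5) {$2n+1$};
\node at (3.5,1.5) {$1$};
\node at (6.5,1.5) {$1$};
\node at (0.5,2.2) {$B_1$};
\node at (3.5,2.2) {$B_2$};
\node at (6.5,2.2) {$B_3$};
\node at (2,1.5) {$D_a$};
\node at (5,1.5) {$D_b$};
\end{tikzpicture}
\caption{The Seifert surface $F$ of $K_{2n+1}$. Each box holds the indicated
number of half twists, all of the same handedness.}
\end{figure}

\begin{thm}[{[MMZ1]}]\label{3fold}
Let $n>0$. Then $M_n$ has a large $3$-fold cyclic cover, and the Dehn
filling $M_n(3p/q)$ is virtually Haken whenever $(3p,q)=1$ and $|p|>1$.
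\end{thm}

A cover is needed here: by [HT], $M_n$ is not large, and only finitely many
of its fillings are Haken.

\medskip
\pf Put $M=M_n$ and $k=n+1\geq 2$. Let $F$ be the genus one Seifert surface
in Figure 1, and let $\tilde F$ be a lift of $F$ to the 3-fold cyclic cover
$\tilde M$. The frontier of a regular neighborhood of
$\tilde F\cup\p\tilde M$ is a closed surface $S$ of genus two. It divides
the Dehn filling $\tilde M(p/q)$ into two pieces:
\begin{itemize}
\item $Y$, which is homeomorphic to $\tilde M$ cut open along $\tilde F$;
\item $Z$, which is $F\times I$ with a solid torus attached along
$\p F\times I$, this annulus winding $|p|$ times around the solid torus.
\end{itemize}
We shall show that, for $|p|>1$, both pieces are irreducible and have
incompressible boundary. Then $S$ is incompressible in $\tilde M(p/q)$,
which is irreducible and hence Haken. When $(3p,q)=1$, the slope $p/q$ maps
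homeomorphically to the slope $3p/q$, so $\tilde M(p/q)$ is an unbranched
3-fold cover of $M(3p/q)$. Moreover $S$ is incompressible in
$\tilde M\subset\tilde M(2/1)$, and having genus two it is not boundary
parallel. So both assertions will follow.

Let $W$ be a compact orientable 3-manifold, possibly disconnected, and let
$\Gamma$ be a union of disjoint essential simple closed curves in $\p W$.
Call $(W,\Gamma)$ {\it good} if $W$ is irreducible and every compressing
disk for $\p W$ meets $\Gamma$ at least twice. For example, a solid torus
with a curve winding at least twice around it is good.

\begin{claim}\label{glue}
If $(W_1,\Gamma_1)$ and $(W_2,\Gamma_2)$ are good, and $W$ is formed by
identifying annular neighborhoods of $\Gamma_1$ and $\Gamma_2$, then $W$ is
irreducible and has incompressible boundary.
\end{claim}

Let $A\subset W$ be the union of the gluing annuli. It is incompressible,
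since a compressing disk for $A$ would give one for some $\p W_i$ that
misses $\Gamma_i$. Hence $W$ is irreducible. Suppose that $\p W$ has a
compressing disk $E$, and choose it transverse to $A$ with the fewest
components of intersection. Incompressibility of $A$ rules out circles in
$E\cap A$. There is also no arc that is inessential in $A$: surgery along an
outermost such arc would split $E$ into two disks meeting $A$ less, one of
them a compressing disk. Thus, if $E$ meets $A$, an arc outermost in $E$
cuts off a disk in some $W_i$ whose boundary crosses $\Gamma_i$ exactly
once. That boundary is then essential in $\p W_i$, contrary to goodness. So
$E$ lies in some $W_i$ and misses $\Gamma_i$, and $\p E$ must bound a disk
in $\p W_i$. This disk contains no curve of $\Gamma_i$, so it lies in
$\p W$, a contradiction. This proves Claim \ref{glue}.

The curve $\p F\times\{1/2\}$ separates $\p(F\times I)$ into two
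$\pi_1$-injective surfaces, so a compressing disk can neither miss it nor
cross it just once. Hence $(F\times I,\p F\times\{1/2\})$ is good, and Claim
\ref{glue} gives what we need for $Z$.

We turn to $Y$. It is a row of three copies of the manifold $X$ obtained by
cutting $M$ along $F$. The boundary of $X$ consists of an annulus and two
copies $F^+,F^-$ of $F$. For a curve $x\subset F$, write $x^\pm$ for its
copy in $F^\pm$. The surface $F$ collapses to a theta graph in the
projection sphere. Let $a$, $b$, $c$ be the cycles of this graph through the
bands $B_1\cup B_2$, $B_2\cup B_3$, $B_1\cup B_3$ respectively, oriented so
that $a=b+c$ in $H_1(F)$. As the exterior of a planar theta graph, $X$ is a
genus two handlebody. The faces bounded by $a$ and $b$ give disks $D_a$ and
$D_b$ that cut it into a ball. We identify $H_1(X)$ with $\z^2$ by taking
intersection numbers with these disks, that is, by
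$x\mapsto(\lk(x,a),\lk(x,b))$.

The disk $D_b$ is the bigon of the clasp. Its boundary meets $F^+\cup F^-$
in just two arcs, one across $B_2$ and one across $B_3$. They lie on
opposite sides of $F$, because the two bands are twisted alike while $D_b$
lies to the right of one and to the left of the other. Name the sides so
that the arc across $B_2$ is in $F^+$. Cutting along $\p D_b$ then turns
$F^+$ into an annulus with core $c^+$, and $F^-$ into an annulus with core
$a^-$.

The curves $a$ and $b$ pass through $2k$ and $2$ half twists. After a
reflection if necessary, which does not affect the theorem, we therefore
have $\lk(a^\pm,a)=k$ and $\lk(b^\pm,b)=1$. Since $a^-$ and $c^+$ miss
$D_b$, we have $\lk(a^-,b)=0$ and $\lk(a^+,b)=\lk(b^+,b)=1$. Finally
$\lk(b^\pm,a)=\lk(a^\mp,b)$, so $b^+=(0,1)$ and $b^-=(1,1)$. As $c=a-b$,
\begin{equation}\label{classes}
a^-=c^+=(k,0),\qquad a^+=(k,1),\qquad c^-=(k-1,-1)\qquad\mbox{in }H_1(X).
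\end{equation}

\begin{claim}\label{attach}
Let $W$ be a 3-manifold with a copy of $F$ in its boundary. Gluing $X$ to
this copy along $F^+$ (respectively $F^-$) has the same effect as attaching
a solid torus along an annular neighborhood of $c$ (respectively $a$). The
annulus winds $k$ times around the solid torus.
\end{claim}

Consider $F^+$; the other case is the same. Write
$X=(D_b\times I)\cup V$, where $V$ is a solid torus with meridian disk
$D_a$. The ball $D_b\times I$ meets $W$ in a single disk, the strip across
$B_2$. So $W\cup(D_b\times I)$ is homeomorphic to $W$, by a map that is the
identity away from this strip. The solid torus $V$ meets
$W\cup(D_b\times I)$ in the annulus left in $F^+$ together with the two
disks $D_b\times\p I$, each joined to that annulus along one arc. This union
is again an annulus with core $c^+$, and it winds $k$ times around $V$ by
(\ref{classes}). This proves Claim \ref{attach}.

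Apply Claim \ref{attach} to the two outer copies of $X$ in $Y$. One is glued
by its $F^+$ to the side $F^-$ of the middle copy, and the other by its
$F^-$ to the side $F^+$. Thus $Y$ is the handlebody $X$ with solid tori
attached along $c^-$ and $a^+$, each with winding number $k\geq2$. By Claim
\ref{glue}, only the following remains.

\begin{claim}\label{det}
The pair $(X,a^+\cup c^-)$ is good.
\end{claim}

By (\ref{classes}), both curves represent primitive elements of $H_1(X)$,
and they generate a subgroup of index
$$d=\left|\det\begin{pmatrix}k&1\\ k-1&-1\end{pmatrix}\right|=2k-1>1.$$
Suppose that a compressing disk $E$ meets $a^+\cup c^-$ at most once. If $E$
does not separate $X$, intersection with $E$ is a surjection
$\phi:H_1(X)\to\z$. One of the curves misses $E$ and, being primitive,
generates $\ker\phi$. Then $d$ is the absolute value of $\phi$ on the other
curve, so $d\leq1$. If $E$ separates $X$, it misses both curves and cuts $X$
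into two solid tori, splitting $H_1(X)$ as $\z\oplus\z$. Each curve lies in
one summand and, being primitive, generates it, so $d$ is $0$ or $1$. In
either case we have a contradiction. This proves Claim \ref{det} and the
theorem. \qed

\medskip
The same claims handle all higher degrees, including the 5-fold covers of
$M_n$ treated separately in [MMZ1]. They also lower, for these knots, the
bound $|p|\geq 8$ that is obtained from [CL] (see the discussion in [MMZ1]).
For this we follow the plan of [CL] and use two lifts of the Seifert
surface.

\begin{thm}\label{mfold}
Let $n>0$. For every $m\geq3$, the $m$-fold cyclic cover of $M_n$ is large.
If $(p,q)=1$ and $|p|\geq6$, then the $|p|$-fold cyclic cover of $M_n(p/q)$
is Haken.
\end{thm}

\pf Let $Y_m$ be a row of $m$ copies of $X$. We have shown that $Y_3=Y$ is
irreducible and has incompressible boundary. If the same holds for $Y_m$,
then $Y_m$ with any essential boundary curve is a good pair. By Claims
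\ref{attach} and \ref{glue}, it then holds for $Y_{m+1}$. So it holds for
all $m\geq3$, and largeness follows as before, with $Y_m$ in place of $Y$.

Now let $m=|p|\geq6$, and let $\tilde M$ be the $m$-fold cyclic cover of
$M_n$. The $m$-fold cyclic cover of $M_n(p/q)$ is $\tilde M(\pm1/q)$. Choose
two lifts of $F$ that cut $\tilde M$ into $Y_3$ and $Y_{m-3}$. Their
boundaries each wind once around the filling solid torus, so they cobound an
annulus that splits this solid torus into two collars. The two lifts and the
annulus form a closed genus two surface, whose sides are homeomorphic to
$Y_3$ and $Y_{m-3}$. Both are irreducible with incompressible boundary, so
$\tilde M(\pm1/q)$ is Haken. \qed

\newpage
\begin{center}
{\bf References}
\end{center}

\noindent [A] I. Agol, The virtual Haken conjecture, with an appendix by
I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013) 1045--1087.

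\noindent [CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, Dehn surgery
on knots, Ann. of Math. 125 (1987) 237--300.

\noindent [CL] D. Cooper and D. Long, Virtually Haken Dehn-filling,
J. Differential Geom. 52 (1999) 173--187.

\noindent [FF] B. Freedman and M. Freedman, Kneser--Haken finiteness for
bounded 3-manifolds, locally free groups, and cyclic covers, Topology 37
(1998) 133--147.

\noindent [G] D. Gabai, Detecting fibred links in $S^3$, Comment. Math.
Helv. 61 (1986) 519--555.

\noindent [HT] A. Hatcher and W. Thurston, Incompressible surfaces in
2-bridge knot complements, Invent. Math. 79 (1985) 225--246.

\noindent [MMZ1] J. Masters, W. Menasco and X. Zhang, Heegaard splittings
and virtually Haken Dehn filling, New York J. Math. 10 (2004) 133--150;
arXiv:math/0210412.

\noindent [MMZ2] J. Masters, W. Menasco and X. Zhang, Heegaard splittings
and virtually Haken Dehn filling II, New York J. Math. 15 (2009) 1--17.

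\noindent [My] R. Myers, Simple knots in compact, orientable 3-manifolds,
Trans. Amer. Math. Soc. 273 (1982) 75--91.

\noindent [V] L. Valdez-S\'anchez, Seifert surfaces for genus one hyperbolic
knots in the 3-sphere, Algebr. Geom. Topol. 19 (2019) 2151--2231.

\noindent [Z] Y. Zhang, Lifted Heegaard surfaces and virtually Haken
manifolds, arXiv:1001.5306.

\end{document}
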